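# Determining the shape-space dynamics of metal clusters from femtosecond pump-probe signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We address the inverse problem of molecular dynamics in shape space. For classical motion in two shape coordinates, we prove that the negative-to-neutral-to-positive ion yield, recorded at short delays against the two photon energies and the temperature, generically determines the three potential energy surfaces, the inertia tensor, and the friction. None of these is assumed known, and the motion may be strongly anharmonic or overdamped. Around an isomer, explicit conditions replace genericity and leave only a binary choice. For irrotational flow, the semi-axes of the cluster follow from the curvature of the recovered inertia.

---

The deduction of forces from times of motion goes back to Abel's work on the tautochrone, and it entered molecular spectroscopy with the Rydberg-Klein-Rees method. Bernstein and Zewail carried it over to femtosecond transients for a single coordinate [1], and Baer and Kosloff gave an iterative inversion of pump-probe data [2]. Brif and Rabitz treated two unknown potential energy surfaces (PES's) by regularizing a problem which they noted to be generally non-unique [3]. Avisar and Tannor showed that a polyatomic PES can be reconstructed from heterodyned four-wave mixing, provided that the ground-state PES is known [4]. In all of these methods the kinetic energy is given in advance.

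For the shape vibrations of a metal cluster, neither a reference PES nor the inertia is known independently of a model. Yannouleas and Landman [5] introduced molecular dynamics in shape space (MDSS), which combines shell-correction PES's with the inertia of irrotational flow. Simulating the negative-to-neutral-to-positive (NeNePo) scheme [6] for Ag$_{14}$ without damping, they found that a shape period of about 800 fs can be read from the ion yield. Later theory [7] computed such signals from first principles, and experiments [8] have extracted frequencies and anharmonic constants.

In this letter, we show that the NeNePo signal generically determines the entire two-coordinate MDSS model, including friction. The proof uses only the beginning of the transient, so no oscillation needs to be visible. We know of no earlier published uniqueness result of this kind in which all the PES's and the inertia are unknown.

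A *model* consists of the following data:

- a compact connected surface, the shape space, with a piecewise smooth reflecting boundary;
- a smooth inertia tensor $M$, and a smooth, temperature-independent friction rate $\gamma(q)\ge0$;
- the PES's $V_-$, $V$, and $V_+$ of the anion, the neutral cluster, and the cation. They are Lipschitz continuous, and smooth except along finitely many curves (creases), such as electronic level crossings.

Gradients, Hessians, the Christoffel symbols $\Gamma$, and the Gaussian curvature $K$ refer to the metric $M$. We set $k_B=1$ and $\beta=1/T$. The neutral cluster follows Langevin dynamics with generator $\mathcal L=L+S$, where

$$
\begin{aligned}
L&=v^i\frac{\partial}{\partial q^i}-\Big[\Gamma^i_{jk}v^jv^k+(M^{-1})^{ij}\frac{\partial V}{\partial q^j}\Big]\frac{\partial}{\partial v^i},\\
S&=\gamma\Big[T(M^{-1})^{ij}\frac{\partial^2}{\partial v^i\partial v^j}-v^i\frac{\partial}{\partial v^i}\Big].
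\end{aligned}\tag{1}
$$

This motion preserves the canonical distribution, with respect to which $L$ is antisymmetric and $S$ is symmetric. The model of Ref. [5] has $\gamma=0$. Its shape space is the sector $a\ge b\ge c$, $abc=1$, of reduced semi-axes, which we cut off at large deformation.

Let $D=V-V_-$ and $I=V_+-V$ be the vertical detachment and ionization energies, which we call the gaps. For pump energy $x$, total probe energy $y$, and delay $t$, the signal is

$$
P(t;x,y,T)=\mathrm{Prob}\{D(q_0)\le x,\ I(q_t)\le y\},\tag{2}
$$

with the initial state drawn from the canonical ensemble of the anion. The probability computed in Ref. [5] is the case of large $x$; signals resolved in both energies were considered in Ref. [7]. Two models have *the same signal* if Eq. (2) agrees for all $x,y$, for $T$ in some interval, and for $0\le t<t_0$. Both intervals may be arbitrarily short.

We use the gaps themselves as coordinates, $x=D(q)$ and $y=I(q)$, as is done in electron-transfer theory [9]. Subscripts $x,y$ denote partial derivatives. In these coordinates,

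$$
M^{-1}=\begin{pmatrix}A&G\\G&B\end{pmatrix},\qquad \varrho=(AB-G^2)^{-1/2},\tag{3}
$$

where $G=\nabla D\cdot\nabla I$ and $\varrho\,dx\,dy$ is the area element.

Different shapes may have the same gaps. Remove from the $(x,y)$ plane the images of the creases, of the boundary, and of the zeros of the Jacobian of $(D,I)$. By Sard's theorem the remainder $\mathcal O$ is open and dense. Over a small disc in $\mathcal O$ lie finitely many smooth *sheets*, each mapped diffeomorphically onto the disc. We call a model *regular* if

- (R1) the Jacobian of $(D,I)$ and the function $G$ are nonzero on dense sets of shapes;
- (R2) the energies $V$ of two different sheets never differ by a constant on an open set.

**Theorem 1.** *(i) If two regular models have the same signal, a diffeomorphism between dense open subsets of their shape spaces identifies their three PES's up to one common additive constant. It also identifies $\gamma$ and $G$, and it identifies the area elements up to one constant factor.*

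*(ii) Take any model on a plane region that satisfies (R1), and add the same polynomial $\Pi(q)$ of degree at most six to its three PES's. For Lebesgue-almost every $\Pi$, the resulting model is regular, and the diffeomorphism onto any regular model with the same signal also identifies the inertia tensors.*

Thus an arbitrarily small random perturbation makes the model unique with probability one. The competing model need only be regular.

We begin the proof by computing the signal at short delays. The canonical weights of the neutral cluster and the anion differ by the factor $e^{-\beta D}$ [9]. Hence

$$
F_t(x,y)\propto\int_{-\infty}^x e^{-\beta x'}\,d_{x'}P(t;x',y,T),\qquad F_t(\infty,\infty)=1,\tag{4}
$$

is the joint distribution function of $D(q_0)$ and $I(q_t)$ in the *equilibrium* ensemble of the neutral cluster. Brackets will denote averages in this ensemble. We put $J_t=\partial_x\partial_yF_t$ and $R_t=-\partial_t^2F_t$, understood as distributions in $(x,y)$.

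Take smooth functions $f(D)$ and $h(I)$ that vanish at large arguments, with $\operatorname{supp}f'\times\operatorname{supp}h'$ inside a disc of $\mathcal O$. Then $\iint f'h'F_t\,dx\,dy=\langle f(0)h(t)\rangle$, and stationarity gives the flux-flux correlation [10]

$$
\iint f'h'R_t\,dx\,dy=\langle\dot f(0)\,\dot h(t)\rangle.\tag{5}
$$

Because the gaps are Lipschitz, a path contributing to Eq. (5) either stays on a sheet over the disc or has length exceeding a fixed $\epsilon>0$. By Markov's inequality, the second event has probability at most $t^n\langle|v|^n\rangle/\epsilon^n$ for every $n$. Walls and creases therefore do not affect the expansion in $t$, and the $n$th derivative of Eq. (5) at $t=0^+$ is $\langle Lf\,\mathcal L^nLh\rangle$.

We have $SLh=-\gamma Lh$, while $Lh$ is odd and $L^2h$ is even in $v$. For $n=0,1,2$ the derivatives are consequently

$$
T\langle\nabla f\!\cdot\!\nabla h\rangle,\qquad -T\langle\gamma\nabla f\!\cdot\!\nabla h\rangle,\qquad T\langle\gamma^2\nabla f\!\cdot\!\nabla h\rangle-\langle L^2f\,L^2h\rangle.\tag{6}
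$$

Here $L^2f=\operatorname{Hess}f(v,v)-\nabla V\cdot\nabla f$. The Gaussian velocity average of $L^2f\,L^2h$ is $\mathcal Df\,\mathcal Dh+2T^2\operatorname{Hess}f:\operatorname{Hess}h$, with $\mathcal D=T\Delta-\nabla V\cdot\nabla$. The weighted Bochner identity [11] then gives

$$
\langle L^2f\,L^2h\rangle=\big\langle 3T^2\operatorname{Hess}f:\operatorname{Hess}h+T^2K\,\nabla f\!\cdot\!\nabla h+T\operatorname{Hess}V(\nabla f,\nabla h)\big\rangle.\tag{7}
$$

No boundary terms arise, since every term contains derivatives of both $f$ and $h$ and so has compact support on the sheets. By the chain rule,

$$
\operatorname{Hess}f:\operatorname{Hess}h=G^2f''h''+Xf''h'+Yf'h''+(\operatorname{Hess}x:\operatorname{Hess}y)f'h',
$$

where

$$
\begin{aligned}
X&=\operatorname{Hess}y(\nabla x,\nabla x)=\nabla x\cdot\nabla G-\tfrac12\nabla y\cdot\nabla A,\\
Y&=\operatorname{Hess}x(\nabla y,\nabla y)=\nabla y\cdot\nabla G-\tfrac12\nabla x\cdot\nabla B.
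\end{aligned}
$$

Integrate by parts until only $f'h'$ remains. With $Z(\beta)$ the configurational partition function, the result is

$$
J_0=\frac1Z\sum_{\rm sheets}\varrho\,e^{-\beta V},\tag{8}
$$

$$
R_t=\frac1Z\sum_{\rm sheets}\varrho\,e^{-\beta V}\Big[TG\Big(1-\gamma t+\frac{\gamma^2t^2}{2}\Big)-\frac{t^2}{2}\big(3G^2V_xV_y+Tm_1+T^2m_2\big)\Big]+O(t^3).\tag{9}
$$

The two remaining coefficients are

$$
m_1=G(AV_{xx}+BV_{yy})+(AB-2G^2)V_{xy}+n_1V_x+n_2V_y,\tag{10}
$$

$$
m_2=\frac3\varrho\big[(\varrho G^2)_{xy}-(\varrho X)_x-(\varrho Y)_y\big]+3\operatorname{Hess}x:\operatorname{Hess}y+KG,\tag{11}
$$

with

$$
\begin{aligned}
n_1&=3\nabla x\cdot\nabla G-\nabla y\cdot\nabla A-3(\varrho G^2)_y/\varrho,\\
n_2&=3\nabla y\cdot\nabla G-\nabla x\cdot\nabla B-3(\varrho G^2)_x/\varrho.
\end{aligned}
$$

The essential features are that $m_1$ is linear in $V$ and that $m_2$ does not contain $V$. Where there is only one sheet, Eq. (8) at two temperatures already gives $V$ and $\ln\varrho$ up to constants, and Eq. (9) gives $G=R_0/(TJ_0)$ and $\gamma=-\dot R_0/R_0$.

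To prove part (i), we separate the sheets. Let $E$ be the sum in Eq. (8), and let tildes refer to the second model. Work over a disc in $\mathcal O\cap\tilde{\mathcal O}$ covered by at least one sheet. By analyticity in $\beta$, the equality $Z/\tilde Z=E/\tilde E$ holds for all $\beta>0$. Choose the second model's zero of energy so that this ratio tends to a constant $\kappa_0>0$ as $\beta\to\infty$. The lowest sheets of the two models then have the same energy $V_{\min}$.

Suppose the ratio is not constant. As a quotient of finite exponential sums, it satisfies $Z/\tilde Z-\kappa_0\sim r\,e^{-\beta\varepsilon}$ with $r\ne0$ and $\varepsilon>0$, both independent of the point. At every point of the disc, the leading exponent of $E-\kappa_0\tilde E$ is then $V_{\min}+\varepsilon$. So at every point, one of the models has two sheets separated by exactly $\varepsilon$. Finitely many closed sets of this kind cover the disc, and one of them must have an interior. This contradicts (R2), and hence $Z=\kappa_0\tilde Z$.

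On a dense open set, the sheets of each model have distinct energies. The functions $\beta^ke^{-\beta V_j}$ with distinct pairs $(k,V_j)$ are linearly independent. Equations (8) and (9) therefore match the sheets one to one, with $\tilde V=V$, $\varrho=\kappa_0\tilde\varrho$, $\tilde G=G$, and $\tilde\gamma G=\gamma G$. By (R1) and continuity, $\tilde\gamma=\gamma$, and the matched shapes are dense. Since $V_-=V-x$ and $V_+=V+y$, part (i) follows. We have also obtained

$$
\tilde A\tilde B-G^2=\kappa\,(AB-G^2),\qquad \tilde m_1=m_1,\qquad \tilde m_2=m_2,\tag{12}
$$

with $\kappa=\kappa_0^2$.

What remains undetermined is the constant $\kappa$ and one function $u$, defined by $A=se^u$, $B=se^{-u}$, and $s=\sqrt{AB}$. We collect the second derivatives of $u$ in Eq. (11). The terms $-3X_x-3Y_y$ contribute $\frac32G(Au_{xx}-Bu_{yy})$, the mixed derivatives cancelling. By Brioschi's formula, $K$ contains them only through $-\frac12(A_{xx}+B_{yy})$, so $KG$ contributes $-\frac12G(Au_{xx}-Bu_{yy})$. Thus

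$$
m_2=G(Au_{xx}-Bu_{yy})+\text{terms with at most first derivatives of }u.\tag{13}
$$

Part (ii) now follows from a count of parameters, in the spirit of embedding theory [12]. Adding $\Pi$ changes neither the gaps nor $M$. At each point of a countable dense subset of $\mathcal O$, equality of the gradients of $V$ on two sheets is a nontrivial affine condition on $\Pi$. Hence (R2) holds for almost every $\Pi$.

Next fix a shape $p$ on a sheet, with $G(p)\neq0$. Suppose that Eqs. (12) hold near $p$ with $(\tilde A,\tilde B)\ne(A,B)$ at $p$. By Eq. (13), the condition $\tilde m_2=m_2$ can be solved for $\tilde u_{xx}$. All derivatives of $\tilde u$ at $p$ through order five are then smooth functions of $\kappa$ and of the 11 derivatives containing at most one $\partial_x$. The possible values form a family with 12 parameters, *which does not depend on $V$*.

For each member of this family, $\tilde m_1=m_1$ is a homogeneous linear equation for $V$, with principal part

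$$
G(\tilde A-A)\,\partial_x^2+(\tilde A\tilde B-AB)\,\partial_x\partial_y+G(\tilde B-B)\,\partial_y^2.\tag{14}
$$

This operator is nonzero at $p$. With its coefficients frozen there, it maps homogeneous polynomials of degree $n$ onto those of degree $n-2$. Expanding the equation through fourth order therefore imposes 15 independent linear conditions on the 28 Taylor coefficients of $V$ through degree six. These conditions involve $\tilde u$ only through order five.

The Taylor coefficients that admit a different inertia at $p$ thus lie in a smooth image of a manifold of dimension $12+13=25<28$, which is a null set. They depend on $\Pi$ through an affine bijection, so the corresponding polynomials form a null set too. Discard these sets for a countable dense set of shapes $p$. If $\tilde M\neq M$ at a matched shape, the two differ on an open set, which contains one of the chosen $p$. This is impossible for the remaining $\Pi$, and Theorem 1 is proved. ∎

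For a specified cluster, one would like conditions that can be checked. These are available around an isomer. Let $\Omega$ be a connected open set of the gap plane over which two regular models with the same signal have smooth sheets with the same $V$. Assume that both sheets extend smoothly past a point $p_0$, lying in $\Omega$ or on a smooth arc of its boundary. Assume also that $V$ has zero gradient and a positive definite Hessian at $p_0$. The boundary case accommodates axial isomers, such as the oblate one of Ag$_{14}$ [5]. Put

$$
\Lambda=G(AV_x^2-BV_y^2).
$$

**Theorem 2.** *Suppose that the first model satisfies the following conditions.*

- *(a) At $p_0$ we have $G\ne0$ and $AV_{xx}\neq BV_{yy}$, and each normal mode changes both gaps to first order.*
- *(b) In $\Omega$ the critical points of $V$ are isolated, and $\Lambda$ does not vanish identically on any arc of a level curve of $V$.*

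*Then at $p_0$ either $\tilde M=M$, or $\tilde AV_{xx}=BV_{yy}$ and $\tilde BV_{yy}=AV_{xx}$. In the first case, $\tilde M=M$ throughout $\Omega$.*

We first determine the inertia at $p_0$. As in Eq. (9), each Taylor coefficient in $t$ of $J_t$ is a sum over sheets of $\varrho e^{-\beta V}/Z$ times a Laurent polynomial in $T$. These polynomials agree on matched sheets, and hence agree for all $T$.

Set $(x,y)=p_0+\sqrt T(\xi,\eta)$, scale the velocities by $\sqrt T$, and let $T\to0$. The coefficients of the generator (1) converge, locally and with all derivatives, to those of two damped harmonic oscillators. The sheet's contribution to $J_t/J_0$ therefore converges, order by order in $t$, to that of a Gaussian law. Its variances $\sigma_x^2,\sigma_y^2$ are the diagonal entries of the inverse Hessian matrix of $V$, and its covariance is

$$
k(t)=\sum_{n=1}^2d_ng_n\phi_n(t),\qquad \ddot\phi_n+\gamma\dot\phi_n+\omega_n^2\phi_n=0,\tag{15}
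$$

with $\phi_n(0)=1$ and $\dot\phi_n(0)=0$. Here $d_n$ and $g_n$ are the derivatives of $D$ and $I$ with respect to $z_n$, defined as $\omega_n$ times the $n$th mass-weighted normal coordinate.

For this law, $\partial_\xi\partial_\eta\ln J_t=k/(\sigma_x^2\sigma_y^2-k^2)$, which is strictly increasing in $k$. The two models therefore share the Taylor series of $k$, and with it the numbers

$$
\mu_j=(-\partial_t^2-\gamma\partial_t)^jk\big|_{t=0}=\sum_nd_ng_n\omega_n^{2j}.
$$

In each model, $\mu_{j+2}=(\omega_1^2+\omega_2^2)\mu_{j+1}-\omega_1^2\omega_2^2\mu_j$. Equal frequencies would make the Hessian of $V$ proportional to $M$ and give $AV_{xx}=BV_{yy}$. Thus (a) implies

$$
\mu_0\mu_2-\mu_1^2=d_1g_1d_2g_2(\omega_1^2-\omega_2^2)^2\ne0.
$$

The recursions for $j=0,1$ then fix

$$
\omega_1^2\omega_2^2=(AB-G^2)(V_{xx}V_{yy}-V_{xy}^2),\qquad \omega_1^2+\omega_2^2=AV_{xx}+2GV_{xy}+BV_{yy}.\tag{16}
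$$

The first relation gives $\kappa=1$. The sum and product of $AV_{xx}$ and $BV_{yy}$ are now fixed, which is the stated alternative.

Assume its first case, so that $\delta=\tilde u-u$ vanishes at $p_0$. Derivatives of $u$ enter Eq. (10) only as $-\partial_Wu$, the derivative along the vector field

$$
W=A(GV_x-BV_y)\,\partial_x+B(AV_x-GV_y)\,\partial_y.
$$

Subtracting the equations of the two models gives linear equations with smooth coefficients,

$$
\partial_W\delta=\nu\delta,\tag{17}
$$

$$
G(A\delta_{xx}-B\delta_{yy})+b_1\delta_x+b_2\delta_y+b_0\delta=0.\tag{18}
$$

Since $V_x=V_y=0$ at $p_0$, we have $\nu(p_0)=G(AV_{xx}-BV_{yy})$.

We claim that all Taylor coefficients of $\delta$ at $p_0$ vanish. Rescale $x$ and $y$ so that $A=B=1$ there; then $|G|<1$. Let $\alpha=(x+y)/\sqrt2$ and $\zeta=(x-y)/\sqrt2$, measured from $p_0$. To leading order,

$$
W=(1+G)V_\zeta\,\partial_\alpha-(1-G)V_\alpha\,\partial_\zeta,\qquad \nu=2GV_{\alpha\zeta},
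$$

and $V_{\alpha\zeta}\ne0$ by (a). Let $\delta_n$ be the lowest nonzero homogeneous part of $\delta$.

- If $n=1$, Eq. (17) says that the linearization of $W$ has an eigenvalue equal to its trace $\nu$. Its determinant would then vanish, whereas it equals $(1-G^2)(V_{\alpha\alpha}V_{\zeta\zeta}-V_{\alpha\zeta}^2)>0$.
- If $n\ge2$, Eq. (18) gives $\delta_n=c_1\alpha^n+c_2\zeta^n$. For $n=2$, the coefficients of $\alpha^2$ and $\zeta^2$ in Eq. (17) give $c_1V_{\alpha\zeta}=c_2V_{\alpha\zeta}=0$. For $n\geq3$, those of $\alpha^{n-1}\zeta$ and $\alpha\zeta^{n-1}$ give $c_1V_{\zeta\zeta}=c_2V_{\alpha\alpha}=0$.

Each case is contradictory, and the claim follows.

To pass from the Taylor series to the function, we use two identities obtained by direct expansion:

$$
\partial_WV=\Lambda,\qquad G\big[A(W^y)^2-B(W^x)^2\big]=AB(AB-G^2)\Lambda.\tag{19}
$$

On a straight line transverse to $W$, Eq. (17) expresses the derivative across the line through $\delta$ and its derivative along the line. Substitution turns Eq. (18) into a second-order linear ordinary differential equation. Its leading coefficient is the left side of the second identity, divided by the squared transverse component of $W$. It is therefore nonzero wherever $\Lambda\ne0$.

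Choose a ray from $p_0$ into $\Omega$ on which the linear part of $W$ is transverse and the quadratic part of $\Lambda$ is nonzero. Only finitely many directions fail. At distance $r$ along the ray, $\delta_\perp=O(1)\delta_r+O(1/r)\delta$, and each differentiation of these coefficients costs at most a factor $1/r$. The differential equation thus has the form

$$
r^2\delta_{rr}=O(1)\,r\delta_r+O(1)\,\delta.
$$

By Gronwall's inequality in $\ln r$, a nonzero solution has $|\delta|+r|\delta_r|$ bounded below by a fixed power of $r$ as $r\to0$. The vanishing Taylor series excludes this. So $\delta=0$ on a segment, and Eq. (17) spreads the zero set to an open set.

Finally, let $U$ be the interior of the zero set of $\delta$ in $\Omega$. By Eq. (17), $U$ and its boundary are invariant under the flow of $W$. Suppose a boundary point in $\Omega$ is not a critical point of $V$, so that $W\ne0$ there. By (b) and the first identity in Eq. (19), its orbit contains a point with $\Lambda\neq0$. At that point $\delta$ and its gradient vanish by continuity. The ordinary differential equation and Eq. (17) then give $\delta=0$ in a neighborhood, a contradiction. The boundary of $U$ therefore consists of isolated points, which cannot disconnect $\Omega$. Hence $\delta\equiv0$, and Theorem 2 is proved. ∎

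The harmonic model on the unbounded plane shows what can go wrong without genericity. Take constant $\gamma$, $V=|z|^2/2$, $D=D_0+d\cdot z$, and $I=I_0+g\cdot z$. The pair $(D(q_0),I(q_t))$ in Eq. (2) is then exactly Gaussian. Its means are $D_0+|d|^2$ and $I_0+k(t)$, its variances are $T|d|^2$ and $T|g|^2$, and its covariance is $Tk(t)$. The exchange

$$
(d,g)\ \longrightarrow\ \Big(\frac{|d|}{|g|}\,g,\ \frac{|g|}{|d|}\,d\Big)\tag{20}
$$

preserves the signal at all delays and temperatures, and it realizes the second alternative of Theorem 2.

The same example shows why the pump is scanned. At large $x$ the signal contains only $|g|$ and the products $d_ng_n$. The direction of $g$ is then undetermined, and so is the relaxation energy $|d|^2/2$. With three modes, a continuous ambiguity remains even when both energies are scanned, because six components are subject to only five constraints.

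It remains to convert gap coordinates into shapes. For irrotational flow [5], $M$ is the metric $C(da^2+db^2+dc^2)$ on $abc=1$, where $C$ is one fifth of the cluster mass times its squared radius. Put $\Sigma_1=a^{-2}+b^{-2}+c^{-2}$ and $\Sigma_2=a^2+b^2+c^2$. The curvature formula for the graph $c=1/ab$, and projection of the gradient of $\Sigma_1$ onto the tangent plane, give

$$
K=\frac{3}{C\,\Sigma_1^2},\qquad C|\nabla\Sigma_1|^2=4\Big(3+\Sigma_1\Sigma_2-\frac{4\Sigma_2^2}{\Sigma_1}\Big).\tag{21}
$$

Both left sides are intrinsic and can be evaluated from the recovered $M(x,y)$. The first relation yields $\Sigma_1$. The second is a quadratic for $\Sigma_2$, whose roots are centered at $\Sigma_1^2/8$. Newton's inequality gives $\Sigma_2^2\ge3\Sigma_1$, so the larger root is the correct one whenever $\Sigma_1^3<192$. This includes every shape with axis ratios up to 3.

The numbers $a^{-2},b^{-2},c^{-2}$ are then the roots of

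$$
\lambda^3-\Sigma_1\lambda^2+\Sigma_2\lambda-1=0.\tag{22}
$$

In this way the three PES's are obtained as functions of the actual semi-axes. The resulting map $(x,y)\mapsto(a,b,c)$ must also reproduce all components of $M$, so the hypothesis of irrotational flow can itself be tested.

In summary, the NeNePo scheme, proposed in Ref. [5] as a probe of shape periods, generically determines the complete two-coordinate shape dynamics. The terms of the signal through $t^4$ suffice, and no reference PES, optical phase measurement, or assumed inertia is needed. Around an isomer satisfying (a) and (b), the terms through $t^6$ leave a single binary choice.

We remark finally on the limits of these results. They concern noise-free data in the classical, impulsive description of Eq. (2), with sharp thresholds and scalar friction. The inversion differentiates the data, and we have not proved a bound on its sensitivity to noise. We report no simulations and have not checked (a) and (b) for the Ag$_{14}$ surfaces. Whether anharmonicity also restores uniqueness for three or more shape coordinates remains open.

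---

[1] R. B. Bernstein and A. H. Zewail, Chem. Phys. Lett. **170**, 321 (1990).

[2] R. Baer and R. Kosloff, J. Phys. Chem. **99**, 2534 (1995).

[3] C. Brif and H. Rabitz, arXiv:physics/0009089. For inversion from measured probability densities, see L. Kurtz, H. Rabitz, and R. de Vivie-Riedle, arXiv:physics/0109043.

[4] D. Avisar and D. J. Tannor, Phys. Rev. Lett. **106**, 170405 (2011).

[5] C. Yannouleas and U. Landman, J. Phys. Chem. A **102**, 2505 (1998); arXiv:cond-mat/9806089.

[6] S. Wolf *et al.*, Phys. Rev. Lett. **74**, 4177 (1995).

[7] M. Hartmann, J. Pittner, V. Bonačić-Koutecký, A. Heidenreich, and J. Jortner, J. Chem. Phys. **108**, 3096 (1998).

[8] J. Jin, M. Grellmann, and K. R. Asmis, Phys. Chem. Chem. Phys. (2023), doi:10.1039/D3CP02055J; M. Grellmann *et al.*, *ibid.* (2024), doi:10.1039/D3CP06229E.

[9] Exponential reweighting between ensembles is due to R. W. Zwanzig, J. Chem. Phys. **22**, 1420 (1954). For energy gaps as coordinates, see A. Warshel, J. Phys. Chem. **86**, 2218 (1982), and M. Tachiya, *ibid.* **93**, 7050 (1989).

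[10] This relation is familiar from rate theory; see W. H. Miller, S. D. Schwartz, and J. W. Tromp, J. Chem. Phys. **79**, 4889 (1983).

[11] D. Bakry, I. Gentil, and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014). On a surface, the form used here is $\langle\mathcal Df\,\mathcal Dh\rangle=\langle T^2\operatorname{Hess}f:\operatorname{Hess}h+T^2K\nabla f\cdot\nabla h+T\operatorname{Hess}V(\nabla f,\nabla h)\rangle$.

[12] Polynomial perturbations are used to define "almost every" system in T. Sauer, J. A. Yorke, and M. Casdagli, J. Stat. Phys. **65**, 579 (1991).
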